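# Distinct squares versus factor complexity of finite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a word of length $n$ contains at most $n-\sqrt{15n/14}+2\log_2 n+4$ distinct squares, and we construct binary words with at least $n-\sqrt{19n/6}-O(1)$ of them. The maximal number of distinct squares is therefore $n-\Theta(\sqrt n)$. This determines the order of the second term in the problem of Fraenkel and Simpson, for which the best earlier upper bound was $n-\Theta(\log n)$. It also confirms a conjecture of Brlek and Li for all $n\ge 3\cdot10^6$. The proof compares squares with the first difference of the factor complexity, and shows that the Rauzy graphs cannot make this comparison tight at too many lengths.

## 1. Introduction

A square is a word of the form $uu$ with $u$ nonempty, such as "murmur" or "hotshots". Squares are the simplest repetitions, and counting them is a classical question in combinatorics on words. It also matters for string algorithms, since all distinct squares of a text can be located in linear time [10].

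We write $\mathrm{Sq}(w)$ for the number of distinct squares that are factors of $w$. The maximum of $\mathrm{Sq}(w)$ over words of length $n$, on any alphabet, is denoted by $\mathrm{Sq}(n)$.

In 1998 Fraenkel and Simpson [9] proved $\mathrm{Sq}(n)\le 2n$, constructed words with $n-O(\sqrt n)$ squares, and conjectured $\mathrm{Sq}(n)\le n$. Their bound was lowered to $2n-\Theta(\log n)$ by Ilie [12] and to $11n/6$ by Deza, Franek and Thierry [7]. Brlek and Li [4] proved the conjecture using Rauzy graphs and later gained a logarithmic term [5]. Rauzy graphs have since been applied to circular words as well, see [11]. To our knowledge, the best bounds so far are the following.

**Theorem 1.1** ([5, 9]). *There are positive constants $c,c'$ such that, for all large $n$,*
$$n-c'\sqrt n\ \le\ \mathrm{Sq}(n)\ \le\ n-c\log n .$$

Brlek and Li [4, 5] conjectured that
$$\mathrm{Sq}(n)\le\bigl\lceil n+1-\sqrt n-\log_2\sqrt n\,\bigr\rceil. \tag{1}$$

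The aim of this article is to close the gap between $\log n$ and $\sqrt n$. Let $\mathcal L_m$ be the set of factors of $w$ of length $m$. The factor complexity is $\mathcal C(m)=\#\mathcal L_m$, and its first difference is $\Delta\mathcal C(m)=\mathcal C(m+1)-\mathcal C(m)$.

Our argument resembles the method of Baláži, Masáková and Pelantová [1]. They proved $\mathcal P(m)+\mathcal P(m+1)\le\Delta\mathcal C(m)+2$ for the palindromic complexity $\mathcal P$ of a uniformly recurrent word whose language is closed under reversal. They locate the objects to be counted in the Rauzy graph, use its connectivity to bound their number through $\Delta\mathcal C$, and observe that equality restricts the shape of the graph. Brlek and Reutenauer [6] related the slack in this inequality, summed over $m$, to the palindromic defect. Analogous inequalities for periodic factors are due to Bell and Shallit [2] and to Brlek and Li [4].

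The count for squares is similar, with short closed walks in place of the paths fixed by reversal. The new step is the analysis of equality. For palindromes, equality can hold at every length. For squares, we show that a period of length $\ell$ forces a total slack of about $\ell/4$ at the shorter lengths.

**Theorem 1.2.**

(i) *Every word $w$ of length $n\ge1$ satisfies*
$$\mathrm{Sq}(w)\le n-\sqrt{15n/14}+2\log_2 n+4 .$$

(ii) *For every $n$ there is a binary word $w$ of length $n$ with $\mathrm{Sq}(w)\ge n-\sqrt{19n/6}-O(1)$.*

For $n\ge3\cdot10^6$ one has $(\sqrt{15/14}-1)\sqrt n\ge\frac52\log_2n+3$, which gives the following consequence.

**Corollary 1.3.** *We have $\mathrm{Sq}(n)=n-\Theta(\sqrt n)$, and (1) holds for all $n\ge 3\cdot10^6$.*

Part (i) is proved in Section 2. Section 3 gives examples that test the estimates, and Section 4 proves part (ii).

## 2. Proof of Theorem 1.2 (i)

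Fix a word $w$ of length $n$ and put $D=n-\mathrm{Sq}(w)$. We order the alphabet and compare words of equal length lexicographically. Positions are numbered from $0$, and $v[s,t)$ is the factor of $v$ at positions $s,\dots,t-1$. For a nonempty word $x$, let $x^\infty$ be the two-sided periodic word in which a copy of $x$ starts at position $0$.

A Lyndon word is a primitive word that is smaller than its other conjugates. We use two standard facts [14].

- Every nonempty word is a power of a conjugate of a unique Lyndon word, which we call its *Lyndon root*.
- A Lyndon word is unbordered: no nonempty proper suffix is also a prefix. In particular, it has no period smaller than its length.

For $1\le m\le n$, the Rauzy graph $\Gamma_m$ has vertex set $\mathcal L_{m-1}$ and edge set $\mathcal L_m$. Each edge leads from its prefix to its suffix. We call $m$ the *level*.

A *cycle* is a rational combination of edges in which the incoming and outgoing coefficients have equal sums at every vertex. The edges of a cycle are those with nonzero coefficient. The word $w$ traces a walk through the whole of $\Gamma_m$, so the graph is connected and its cycles form a space of dimension $c_m=\Delta\mathcal C(m-1)+1$. Hence
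$$\sum_{i=1}^m c_i=\mathcal C(m)+m-1,\qquad \sum_{i=1}^n c_i=n. \tag{2}$$

A nonempty word $x$ is *closed at level $m$* if all factors of $x^\infty$ of length $m$ occur in $w$. Then its Lyndon root is also closed at level $m$, and both are closed at all lower levels. For $m\geq 1$, such a word defines the cycle
$$\chi_m(x)=\sum_{t=0}^{|x|-1}x^\infty[t,t+m).$$
Let $M(x)$ be the largest level at which $x$ is closed.

A *circuit* is a Lyndon word $x$ with $M(x)\ge|x|$. It is *active* at the levels $m$ with $|x|\le m\le M(x)$, and it is *heavy* at those of them with $m>2|x|$. Let $K$ be the number of circuits. Let $\eta_m$ be $c_m$ minus the number of circuits active at level $m$. The level is *regular* if $\eta_m=0$.

The independence statement in the next lemma and the count in Lemma 2.2 follow Brlek and Li [4].

**Lemma 2.1.** *The cycles $\chi_m(x)$ of the circuits active at level $m$ are linearly independent, so $\eta_m\ge0$. Suppose that level $m$ is regular, and let $\gamma\ne0$ be a cycle of $\Gamma_m$ with least edge $g$. Then:*

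(a) *$g=x^\infty[0,m)$ for some circuit $x$ active at level $m$;*

(b) *every factor $h$ of an edge of $\gamma$ satisfies $h\ge g[0,|h|)$.*

*Proof.* The least edge of $\chi_m(x)$ is $x^\infty[0,m)$. If two distinct active circuits had the same least edge, the longer one would have the length of the shorter one as a period. So the least edges are distinct, and independence follows.

At a regular level these cycles form a basis. Expand $\gamma$ in this basis. The smallest of the least edges of the circuits that appear cannot cancel, so it equals $g$. This proves (a), and it shows that all edges of these circuits are at least $g$.

A factor $h$ of an edge of $\gamma$ occurs in $x^\infty$ for one of these circuits $x$. It is therefore a prefix of an edge of $\chi_m(x)$, which proves (b). ∎

We measure the slack by
$$b_m=2\eta_m+\#\{\text{circuits heavy at level }m\},\qquad \beta(m)=\sum_{i=1}^m b_i,\qquad B=\beta(n).$$

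**Lemma 2.2.** $D\ge K+B/2$.

*Proof.* Let $x$ be a Lyndon word of length $p$, and let $S(x)$ count the squares in $w$ with Lyndon root $x$. Suppose that $S(x)>0$. Let $k$ be maximal such that the $2k$-th power of some conjugate of $x$ occurs in $w$, and let $s$ be the number of such conjugates. Then $S(x)\le(k-1)p+s$.

A factor of $x^\infty$ of length $(2k-1)p+s$ lies in the $2k$-th powers of $p-s+1$ different conjugates, and at least one of these powers occurs in $w$. Thus $M(x)\ge(2k-1)p+s$. So $x$ is a circuit, and
$$S(x)\le\min\{M(x)-p,\ M(x)/2\}=M(x)-p-\tfrac12\max\{M(x)-2p,\,0\}.$$
This bound also holds for circuits with $S(x)=0$. The last maximum is the number of levels at which $x$ is heavy.

By (2), $n=\sum_m\eta_m+\sum_x(M(x)-|x|+1)$, where $x$ runs over the circuits. Subtracting $\sum_xS(x)$ gives the claim. ∎

The next lemma is the Euclidean step behind the theorem of Fine and Wilf [8].

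**Lemma 2.3.** *Let $v$ be closed at level $m$, let $1\le p<|v|$, and put $d=|v|-p$. Suppose that $v^\infty[\alpha,\alpha+N)$ has period $p$, where $N\ge p$. Then $v^\infty[\alpha+p,\alpha+N+d)$ has period $d$, and each of its factors of length $d$ is closed at level $\min\{m,N-p+1\}$.*

*Proof.* For $\alpha+p\le t<\alpha+N$, the letters of $v^\infty$ at positions $t$, $t-p$ and $t-p+|v|=t+d$ coincide. This gives a factor of period $d$ and length $N-p+d$. It contains every factor of length $N-p+1$ of its periodic extension. ∎

We come to the main step. Put $\varphi(\ell)=2+2\log_2\ell$, and note that $\varphi(\ell')\le\varphi(\ell)-2$ whenever $\ell'\le\ell/2$.

**Proposition 2.4.** *Let $z$ be a Lyndon word of length $\ell$ that is closed at level $m$, where $0\le m<\ell$. Then*
$$\beta(m)+2(\ell-1-m)\ \ge\ \ell/2-\varphi(\ell). \tag{3}$$
*Consequently, every nonempty word $u$ that is closed at a level $\lambda$ satisfies*
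$$\beta(\lambda)\ \ge\ \lambda-\tfrac32|u|-\varphi(|u|). \tag{4}$$

*Proof.* We first derive (4) from (3) applied to the Lyndon root $x$ of $u$. If $\lambda<|x|$, the right side of (4) is negative. Otherwise $\beta(|x|-1)\ge|x|/2-\varphi(|x|)$ by (3), and $x$ is heavy at all levels in $(2|x|,\lambda]$. Adding these contributions gives (4).

We prove (3) by induction on $\ell$, and for fixed $\ell$ by induction on $m$. We may thus use (4) for words shorter than $z$. Put
$$\tau=\ell-1-m,\qquad \Psi=\beta(m)+2\tau .$$
The claim is trivial if $m=0$ or $\ell\le16$. If level $m$ is not regular, then $b_m\ge2$, and the claim follows from the one for $m-1$. So assume that $\ell>16$ and that level $m\ge1$ is regular.

**Step 1. Reductions.** The least edge of $\chi_m(z)$ is $g_0=z[0,m)$. By Lemma 2.1 (a), $g_0=y^\infty[0,m)$ for an active circuit $y$, which is a prefix of $z$. Write
$$p=|y|,\qquad m=p+j,\qquad \ell=p+d,\qquad\text{so that}\quad d=j+\tau+1 .$$

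If $\tau\ge d/4$, the induction hypothesis for $y$ gives
$$\Psi\ge\beta(p-1)+d/2\ge\ell/2-\varphi(p).$$
If $p\le\ell/3$, then (4) for $y$ gives
$$\Psi\ge\ell-1-\tfrac32p-\varphi(p)\ge\ell/2-\varphi(\ell).$$
Hence we may assume
$$\tau<d/4,\qquad p>\ell/3. \tag{5}$$
In particular $\tau<p$, that is, $m\ge d$.

Let $p+L$ be the first nonnegative position at which $z^\infty$ and $y^\infty$ differ. We have $L\ge j$, and $L<d$ because $z$ does not have period $p$. The conjugate of $z$ starting at $p$ agrees with $z$ in exactly $L$ initial letters. Since $z$ is a Lyndon word, its letter at $p+L$ is larger than its letter at $L$, which is the letter of $y^\infty$ at $p+L$.

Let $r$ be the length of the longest prefix of $z$ that occurs in $z^\infty$ at a position $t$ with $0<t<\ell$. Then $r\ge L$. As $z$ is unbordered, every such occurrence of a prefix ends before the last letter of $z$.

We claim that
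$$z[0,L+1)\ \text{ does not occur in $z^\infty$ at any position } t\in[p,\ell). \tag{6}$$
Suppose that it occurs at $t$ with $p\le t\le p+L$. Then $z[t,p+L+1)$ is a prefix of $z$. The word $z[t-p,L+1)$ is the same word with a smaller last letter, so a conjugate of $z$ would be smaller than $z$. Suppose instead that $t>p+L$. Then $\ell>t+L+1\ge p+2j+2$, so $\tau>d/2$, contrary to (5). This proves (6).

Since $y$ is unbordered, an occurrence of a prefix of $z$ at a position $0<t<p$, in $z^\infty$ or in $y^\infty$, ends before the last letter of $y$. This has two consequences.

- If $r>L$, then $z[0,r)$ recurs inside $y$ by (6), so $r<p$. If $r=L$, then $r<d$. In both cases $r<m$.
- The word $h=z[0,r+1)$ occurs exactly once per period, both in $z^\infty$ and in $y^\infty$.

**Step 2. The period $p$ extends to the left.** Consider the cycle
$$\gamma=\chi_m(z)-\chi_m(y).$$
It is nonzero, because its coefficients sum to $d$. Each of $\chi_m(z)$ and $\chi_m(y)$ has $g_0$ as its least edge, with coefficient $1$, and has no other edge beginning with $h$. So the least edge of $\gamma$ begins with a word larger than $h$. By Lemma 2.1 (b), no edge of $\gamma$ contains $h$.

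The edge $y^\infty[r+1-m,r+1)$ ends with $h$, so it must cancel in $\gamma$. The only edge of $\chi_m(z)$ that ends with $h$ is $z^\infty[r+1-m,r+1)$. Therefore
$$z^\infty\text{ and }y^\infty\text{ agree on the interval }[\,r+1-m,\ p+L). \tag{7}$$
By Lemma 2.3, $z^\infty$ has period $d$ on $[\,p+r+1-m,\ \ell+L)$, and
$$u=z[p,\ell)\ \text{ is closed at level }\ \lambda=m-r+L. \tag{8}$$

**Step 3. The case $r=L$.** Now $u$ is closed at level $m$. If $d\le\ell/3$, then (4) for $u$ finishes the proof exactly as it did for $y$ in Step 1. So assume $d>\ell/3$. By (5) we then have $j\ge1$. Put
$$s=\min\{p,d\},\qquad \delta=|p-d|,$$
so that $\ell=2s+\delta$ and $\delta<\ell/3<s$.

If $\delta=0$, then by (7) the word $z^\infty$ has period $p=\ell/2$ on an interval of length $p+m-1\ge\ell$. This contradicts the primitivity of $z$. Hence $\delta>0$.

The factor $z^\infty[p+L+1-m,\,p+L)$ lies in both periodic intervals found in Step 2. It is thus a common factor of $y^\infty$ and $u^\infty$, of length $m-1\ge s$. Lemma 2.3, applied to the longer of $y$ and $u$, yields a word of length $\delta$ that is closed at level $m-s$. By (4),
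$$\beta(m-s)\ge m-s-\tfrac32\delta-\varphi(\delta).$$

The Lyndon root of the shorter of $y$ and $u$ is heavy at all levels in $(2s,m]$. These levels lie above $m-s$, since $m<3s$. Consequently
$$\Psi\ge2\tau+(m-2s)+\bigl(m-s-\tfrac32\delta-\varphi(\delta)\bigr)=\ell/2-2-\varphi(\delta)\ge\ell/2-\varphi(\ell).$$

**Step 4. The case $r>L$.** Let $g=y^\infty[\delta,\delta+m)$, with $0<\delta<p$, be the second least edge of $\chi_m(y)$. Since $z[0,r)$ recurs inside $y$, the edge $g$ begins with $z[0,r)$. Thus
$$z[0,\delta+r)\text{ has period }\delta,\qquad\text{and}\qquad \delta+r<p. \tag{9}$$
The word $z[0,\delta)$ is primitive, since otherwise a prefix longer than $r$ would recur.

We claim that
$$r\ge\delta+j. \tag{10}$$
If $\delta+m\le p+L$, then $\delta+j\le L<r$. So assume $\delta+m>p+L$. We compare $g$ with the edges $z^\infty[t,t+m)$ for $0<t<\ell$.

- If $t\ge p$, the edge is at least $g_0$, and by (6) it does not begin with $z[0,L+1)$. Both $g_0$ and $g$ begin with this word, so the edge is larger than $g$.
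- If $t<p$, then $z^\infty[t,t+m)\ge y^\infty[t,t+m)\ge g$. The first inequality is strict for $t=\delta$, because the window then contains the position $p+L$. The second is strict for $t\ne\delta$.

It follows that $g$ is the least edge of $\gamma$. It has the suffix $y^\infty[p,\delta+m)=z[0,\delta+j)$. Lemma 2.1 (b) and $g>g_0$ give
$$z[0,\delta+j)\ \ge\ g[0,\delta+j)\ \ge\ z[0,\delta+j).$$
So $g$ begins with $z[0,\delta+j)$. As it does not begin with $h$, this proves (10).

We now collect three contributions to $\beta(m)$. Let $x$ be the Lyndon root of $u$, and put $\mu=\min\{\delta,|x|\}$.

1. Let $2\delta<i\le\delta+r$. If level $i$ is not regular, then $2\eta_i\ge2$. If it is regular, Lemma 2.1 (a) applied to $\chi_i(z)$ gives an active circuit that is a prefix of $z[0,i)$. This circuit is unbordered, so by (9) its length is at most $\delta$, and it is heavy. These levels contribute at least $r-\delta$.

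2. By (8), the circuit $x$ is heavy at all levels in $(2|x|,\lambda]$. It is not a prefix of $z$: the suffix $u$ of $z$ ends with a nonempty prefix of $x$, and $z$ is unbordered. So $x$ differs from the circuits in item 1, and it contributes at least a further $\lambda-2|x|$.

3. The primitive word $z[0,\delta)$ is closed at level $\delta$, by (9) and (10). The word $x$ is closed at level $\lambda\ge m-r>\delta$. Hence some Lyndon word of length $\mu$ is closed at level $\mu-1$, and the induction hypothesis gives $\beta(\mu-1)\ge\mu/2-\varphi(\mu)$. These levels lie below those in items 1 and 2.

Since $L\ge j$, we have $2\tau+(r-\delta)+(\lambda-2d)\ge p-2-\delta$. Therefore
$$\Psi\ \ge\ p-2-\delta+2(d-|x|)+\beta(\mu-1). \tag{11}$$

Suppose that $\delta\le\tau$. Then (11) gives $\Psi\ge p-2-\tau$, while item 1 and (10) give $\Psi\ge2\tau+j=d+\tau-1$. Adding these, we obtain $\Psi\ge(\ell-3)/2$, which suffices.

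Suppose that $\delta>\tau$. By (9) and (10) we have $2\delta+j\le p-1$. Hence $p-\delta\ge(m+1)/2$ and $\mu<\ell/2$. Moreover,
$$2(d-|x|)+\mu/2\ \ge\ \tfrac12\min\{\delta,d\}\ \ge\ (\tau+1)/2 .$$
Now (11) and item 3 give $\Psi\ge(\ell+1)/2-2-\varphi(\mu)\ge\ell/2-\varphi(\ell)$. ∎

Lemma 2.2 and Proposition 2.4 already give $D\ge\sqrt n-O(\log n)$. To obtain a constant larger than $1$, we compare the circuits with the factor complexity once more.

**Proof of (i) of Theorem 1.2.** Put $R=B+\varphi(n)$. By (3) with $m=\ell-1$, every circuit has length at most $2R$. By (4), a word $u$ of length at most $n$ can be closed at level $\lambda$ only if $\lambda\le R+\frac32|u|$.

Let $m=\lfloor16R/5\rfloor+1$. Let $X$ be the set of circuits that are active but not heavy at level $m$, and put
$$A=\#X,\qquad \Sigma=\sum_{x\in X}\bigl(|x|-m/2\bigr).$$
Since $|x|\le2R<5m/8$, we have
$$4\Sigma\le Am/2. \tag{12}$$

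No two circuits of $X$ share an edge of $\Gamma_m$. Indeed, suppose that two of them do, with lengths $p\le p'$. If $p=p'$, they are conjugate and hence equal. If $p<p'$, Lemma 2.3 gives a word of length $p'-p$ closed at level $m-p+1$. Then
$$m<R+\tfrac32p'-\tfrac12p\le4R-m/4,$$
contrary to the choice of $m$. Each $x\in X$ has $|x|$ distinct edges, so $\sum_{x\in X}|x|\le\mathcal C(m)$.

Call a level *light* for a circuit if the circuit is active but not heavy there. Then $c_i$ is at most $b_i$ plus the number of circuits for which level $i$ is light.

A circuit $x\in X$ has $|x|+1$ light levels at most, and $m-|x|+1$ of them do not exceed $m$. A circuit $x\notin X$ has at most $m/2+1$ light levels. This is clear if $|x|\le m/2$. Otherwise $m/2<|x|<m$, so $M(x)<m$ and the same bound holds.

The first identity in (2) now gives
$$\sum_{x\in X}|x|\ \le\ \mathcal C(m)\ \le\ B+\sum_{x\in X}(m-|x|+1)+(K-A)(m/2+1).$$
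(If $m>n$, then $X$ is empty and this is trivial.) Equivalently, $2\Sigma\le B+K+(K-A)m/2$. Adding (12), we get
$$6\Sigma\le B+K+Km/2 .$$
The second identity in (2) gives
$$n\ \le\ B+\sum_{x\in X}(|x|+1)+(K-A)(m/2+1)\ =\ B+K+Km/2+\Sigma .$$
Therefore
$$n\ \le\ \tfrac76\bigl(B+K+Km/2\bigr)\ \le\ \tfrac76\bigl(B+\tfrac32K\bigr)+\tfrac{28}{15}K\bigl(B+\varphi(n)\bigr).$$

Lemma 2.2 yields $K\le D$, $B+\frac32K\le2D$ and $2KB\le D^2$. Hence
$$n\ \le\ \tfrac73D+\tfrac{14}{15}D^2+\tfrac{28}{15}D\,\varphi(n)\ \le\ \tfrac{14}{15}\Bigl(D+\varphi(n)+\tfrac54\Bigr)^2 .$$
Thus $D\ge\sqrt{15n/14}-2\log_2n-4$, as required. ∎

## 3. Examples of words with small slack

**1. Powers of a letter.** For $w=0^n$ with $n\ge2$, all levels are regular and the only circuit is $0$. We have $K=1$, $B=n-2$ and $D=\lceil n/2\rceil$. So Lemma 2.2 is an equality for even $n$.

**2. Squares of Christoffel words.** Let $k\ge1$, $z=0^{k+1}10^k1$ and $w=z^2$, so that $\ell=|z|=2k+3$. For $1\le m<\ell$ one has $\mathcal C(m)=m+1$, hence $c_m=2$.

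The active circuits are $0$ and $0^{m-1}1$ for $m\le k+1$. They are $0^k1$ and $0^{k+1}1$ for $k+2\le m<\ell$. All these levels are therefore regular, and only the circuit $0$ is heavy at any of them. Thus
$$\beta(\ell-1)=k-1=(\ell-5)/2 .$$
The coefficient $1/2$ in Proposition 2.4 cannot be increased.

**3. Words with increasing runs of zeros.** Fraenkel and Simpson [9] concatenate the blocks $0^{j+1}10^j10^{j+1}1$ for $j=1,2,\dots$. Their count gives $D\le(5/\sqrt6+o(1))\sqrt n$, where $5/\sqrt6\approx2.04$. The simpler blocks $0^j1$, used by Jonoska, Manea and Seki [13], give the constant $3/\sqrt2\approx2.12$.

The longer blocks supply two circuits for each $j$, at a cost that does not depend on $j$. They pay off only when $j$ is large, which suggests combining the two constructions.

## 4. Words built from two kinds of blocks

For integers $3\le a<k$, define
$$v_{a,k}=\prod_{j=1}^{a}0^j1\ \cdot\ \prod_{j=a}^{k-1}\bigl(0^{j+1}1\,0^j1\,0^{j+1}1\bigr)\ \cdot\ 0^{k-1}.$$
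Its length is
$$N(a,k)=\sum_{j=1}^a(j+1)+\sum_{j=a}^{k-1}(3j+5)+k-1=\tfrac32k^2-a^2+O(k).$$

**Theorem 4.1.** *Let $w$ be obtained from $v_{a,k}$ by deleting at most $2k$ final letters. Then*
$$|w|-\mathrm{Sq}(w)\le3k-\lfloor k/2\rfloor-a+2 .$$

*Proof.* The factor $0^k$ contains $\lfloor k/2\rfloor$ distinct squares. A factor of length $2p+t-1$, with $1\le t\le p$, whose period $p$ is given by a primitive word contains $t$ distinct squares of length $2p$. The word $v_{a,k}$ has the following such factors.

| Factor | Range of $j$ | Period | Squares |
|---|---|---|---|
| $0^{j-1}10^j10^j$ | $2\le j<a$ | $j+1$ | $j$ |
| $0^j10^j10^j$ | $a\le j<k$ | $j+1$ | $j+1$ |
| $0^{j-1}10^j10^{j-1}$ | $j=k$ | $k+1$ | $k-1$ |
| $0^{j-1}1(0^j10^{j+1}1)^20^j$ | $a\le j<k$ | $2j+3$ | $2j+1$ |

Their Lyndon roots are pairwise different, so all the squares counted are distinct. Subtracting their number from $N(a,k)$ leaves $3k-\lfloor k/2\rfloor-a+1$.

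Deleting $t\le2k$ final letters affects only the factors with $j=k-1$ in the second and fourth rows. The latter loses at most $t$ squares. The former can be replaced by the earlier factor $0^{k-2}10^{k-1}10^{k-1}$, at the cost of one square. The length drops by $t$, and the claim follows. ∎

**Proof of (ii) of Theorem 1.2.** We may assume that $n$ is large. Put $k=\lfloor\sqrt{50n/57}\rfloor$, and let $a$ be the largest integer with $N(a,k)\ge n$. The formula for $N(a,k)$ gives $a=3k/5+O(1)$.

Since $N(a,k)-N(a+1,k)=2a+3\le2k$, Theorem 4.1 applies to the prefix $w$ of $v_{a,k}$ of length $n$. It yields
$$n-\mathrm{Sq}(w)\le\tfrac{19}{10}k+O(1)=\sqrt{19n/6}+O(1). \qquad ∎$$

## 5. Conclusions

We have shown that the maximal number of distinct squares in a word of length $n$ falls short of $n$ by a quantity of order $\sqrt n$. More precisely,
$$1.035<\sqrt{\tfrac{15}{14}}\le\liminf_{n\to\infty}\frac{n-\mathrm{Sq}(n)}{\sqrt n}\le\limsup_{n\to\infty}\frac{n-\mathrm{Sq}(n)}{\sqrt n}\le\sqrt{\tfrac{19}{6}}<1.78 .$$

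The square root comes from two competing losses in the comparison with $\Delta\mathcal C$. Every circuit loses one square, and a circuit of length $\ell$ forces a further loss of about $\ell/4$ at the lower levels. A word with nearly $n$ squares needs either many circuits or long ones.

Two questions remain open. We do not know whether the ratio above converges, or whether the words of Section 4 are asymptotically optimal. Also, our argument establishes (1) only for $n\ge3\cdot10^6$, and the shorter lengths would require a more careful treatment of the logarithmic terms.
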